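\documentclass[11pt, a4paper]{article}
\usepackage{times}
\usepackage{a4wide}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{amsmath, amsfonts, amssymb, latexsym, theorem}
\usepackage[T1]{fontenc}

\theoremstyle{change}
{\theorembodyfont{\itshape} \newtheorem{thm}{Theorem.}[section]}
{\theorembodyfont{\itshape} \newtheorem{lem}[thm]{Lemma.}}
{\theorembodyfont{\itshape} \newtheorem{prop}[thm]{Proposition.}}
{\theorembodyfont{\itshape} \newtheorem{cor}[thm]{Corollary.}}
{\theorembodyfont{\rmfamily} \newtheorem{rem}[thm]{Remark.}}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Qbar}{{\overline{\QQ}}}
\newcommand{\Fbar}{{\overline{\FF}}}
\newcommand{\rhobar}{{\overline{\rho}}}
\newcommand{\gbar}{{\overline{g}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
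\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lbar}{{\overline{\cL}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\hodge}{{\underline{\omega}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\pf}{{\bf Proof. }}
\newcommand{\qed}{\hspace*{.5cm} \hfill $\Box$}
\newcommand{\mat}[4]{
 \left( \begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix} \right)}

\begin{document}

\title{On coefficient fields of newforms and the inverse Galois problem\\
for projective linear groups of fixed exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We construct a sequence of newforms of weight~$3$ whose coefficient
  fields are provably close to being linearly disjoint. This can take
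  the place of Maeda's conjecture in the inverse Galois problem. For
  every fixed~$n$, even or odd, we deduce that $\PSL_2(\FF_{l^n})$ is a
  Galois group over the rationals for a set of primes~$l$ of density
  one. For $n>1$ this deduction is conditional on a hypothesis of
  non-Wieferich type about fixed CM forms. The results on coefficient
  fields are unconditional, and so is the realisation of any fixed
  direct power of $\PSL_2(\FF_l)$ for a set of~$l$ of density one.
\end{abstract}

\section{Introduction}

Our goal is to realise $\PSL_2(\FF_{l^n})$ over~$\QQ$, for fixed~$n$,
for a set of primes~$l$ of density one. For $n>1$ we reach this goal
only under a hypothesis, which we state first.

Let $m$ be an odd multiple of~$3$ and let $r \equiv 1+2m \bmod 6m$ be a
prime. Put $M=3r$ and let $\chi$ be the quadratic character
modulo~$3$. For each character~$\epsilon$ of order~$m$ modulo~$r$ there
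is a newform $g_\epsilon \in S_3(M,\chi\epsilon)$ with CM by
$\QQ(\sqrt{-3})$, written down in~\eqref{cm} below. For an odd prime
$q \equiv 2 \bmod 3$, let
$$ V_q(\epsilon) \subseteq S_q(M,\chi\epsilon;\Fbar_q) $$
be the generalised eigenspace on which $T_p$ has the eigenvalue
$a_p(g_\epsilon)/p$ for all primes $p \neq q$. This is the system of
eigenvalues of the twist of~$g_\epsilon$ that occurs in weight~$q$. We
call~$q$ {\em regular} for $(m,r)$ if $\dim V_q(\epsilon) \le 1$ for
all~$\epsilon$ of order~$m$.

\medskip
\noindent{\bf Hypothesis (R).} {\em For every odd multiple~$m$ of~$3$
there is an~$r$ such that $\sum 1/q$, taken over the primes that are
regular for $(m,r)$, diverges.}

\begin{thm}\label{mainthm}
  Let $n$ and $t$ be positive integers. If $n>1$, assume~(R). Then for
  all primes~$l$ in a set of natural density one there are $t$ linearly
  disjoint Galois extensions of~$\QQ$ with group $\PSL_2(\FF_{l^n})$,
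  each unramified outside $\infty$, $3$, $l$ and two further primes. If
  $n$ is odd, $\PGL_2(\FF_{l^n})$ is also a Galois group over~$\QQ$ for
  a set of~$l$ of density one.
\end{thm}

\begin{cor}\label{corone}
  Unconditionally, for every~$t$ the group $\PSL_2(\FF_l)^t$ is a
  Galois group over~$\QQ$ for a set of primes~$l$ of density one. \qed
\end{cor}

Behind these statements lies the following unconditional theorem. The
{\em twist invariant coefficient field} of a newform with
character~$\psi$ is the field generated by the numbers $a_p^2/\psi(p)$,
for $p$ not dividing the level.

\begin{thm}\label{fieldthm}
  Fix $m$ and~$r$ as above and put $E=\QQ(\zeta_m+\zeta_m^{-1})$. For
  every sufficiently large prime $q \equiv 2 \bmod 3$ there is a
  newform~$f_q$ of weight~$3$ and level~$Mq$, without CM, whose twist
  invariant coefficient field~$F_q$ is an extension of~$E$ of odd
  degree~$d_q$, such that the following hold.
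\begin{enumerate}[(a)]
\item Every prime of~$E$ above~$q$ ramifies in every field $L$ with
  $E \subsetneq L \subseteq F_q$.
\item Let $0<\eta<1$. For each~$q$ and all $q'>q$, with at most
  $11\varphi(m)/\eta$ exceptions, the algebra $F_q \otimes_E F_{q'}$
  has a field factor of degree at least $(1-\eta)d_qd_{q'}$ over~$E$.
\item Let $t \ge 1$. For all primes $l \equiv \pm 1 \bmod m$ outside a
  set of density zero, at least $t$ of the fields~$F_q$ have a prime of
  degree one above~$l$.
\end{enumerate}
\end{thm}

Wiese \cite{W1} proved that for fixed~$l$ infinitely many of the groups
$\PSL_2(\FF_{l^n})$ are Galois groups over~$\QQ$. For fixed~$n$,
Dieulefait and Wiese~\cite{DW} obtained a set of~$l$ of positive
density. For $n=1$, Zywina~\cite{Zy} found one extension for every
$l \ge 5$, while the regular realisations of Shih and Malle
(see~\cite{MM}) give all direct powers under congruence conditions
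on~$l$.

In~\cite{W2} Wiese identified the lack of control on coefficient fields
as the obstacle to density one. Assuming Maeda's conjecture, he proved
density one for $\PSL_2(\FF_{l^n})$ with $n$ even and for
$\PGL_2(\FF_{l^n})$ with $n$ odd, with ramification only at~$l$.
Theorem~\ref{mainthm} allows more ramification, but it also covers the
simple groups with $n$ odd, and its hypothesis is of another kind.
Maeda's conjecture prescribes the Galois groups of Hecke polynomials
over~$\QQ$. Hypothesis~(R) assumes nothing about these groups, nor even
about irreducibility. It asks that an eigenform of fixed level avoid one
accidental congruence modulo~$q$, for a set of~$q$ that may have density
zero. Heuristically such an accident has probability $O(1/q)$, as for
Wieferich primes. We have not been able to prove~(R).

The proof runs as follows. As in \cite{W1} and~\cite{DW}, where the idea
is adapted from Khare and Wintenberger, the ramification at an auxiliary
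prime~$r$ forces $E$ into the coefficient field. In weight~$3$ and
level~$Mq$ the coefficient~$a_q$ is $\sqrt{-q}$ up to a root of unity.
We use this to show that inertia at~$q$ has {\em exactly one orbit of
odd length} on the $E$-embeddings of~$F_q$. The root discriminant
of~$F_q$, on the other hand, is bounded by a power of~$q$. Hence most
larger primes~$q'$ hardly ramify in~$F_q$, although they ramify in every
subfield of~$F_{q'}$ bigger than~$E$. This is enough independence for a
Borel--Cantelli argument on the absolute Galois group, in the spirit of
field arithmetic~\cite{FJ}.

Several ingredients have earlier uses. The square root in odd weight is
exploited in~\cite{BPR}. Congruences modulo~$q$ between forms of
level~$q$ with opposite signs of~$a_q$ are studied in~\cite{CS}. That
ramification in a coefficient field with an inner twist leads to
dihedral congruences goes back to Shimura (see~\cite{BG}). Bounding
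discriminants by means of the Sturm bound is also known (see
e.g.~\cite{KMRX}).

\subsection*{Notations}

We write $S_k(N,\psi)$ for the cusp forms of weight~$k$, level~$N$ and
character~$\psi$, and $S_k(N,\psi;\Fbar_q)$ for Katz cusp forms.
Fourier expansions are written in $x=e^{2\pi i z}$, and $T_p$ means
$U_p$ if $p$ divides the level. The newform attached to the twist of a
newform~$f$ by~$\nu$ is denoted by $f \otimes \nu$. The absolute Galois
group of a number field~$K$ is~$G_K$. For every prime~$q$ an embedding
$\Qbar \hookrightarrow \Qbar_q$ is fixed. It gives a meaning to
congruences modulo~$q$ between algebraic integers (taken modulo the
maximal ideal), and it determines an inertia group~$I_q$, the
representation $\rho_{f,q}$ and its semisimplified
reduction~$\rhobar_{f,q}$. We let $\omega_2$ be a fundamental character
of~$I_q$ of level~$2$, so that $\omega_2^{1+q}$ is the mod~$q$
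cyclotomic character. An orbit is called {\em odd} if its length is odd.

In Sections \ref{seclocal} and~\ref{secfields} the numbers $m$ and~$r$
are fixed, and $q$, $q'$ are primes congruent to $2$ modulo~$3$ that are
sufficiently large in terms of $m$ and~$r$.

\section{On newforms of weight three}\label{seclocal}

We begin by quoting two results. The first combines Saito's
theorem~\cite{Sa}, by which $\rho_{f,q}$ below is semistable at~$q$,
with Breuil's bound on tame inertia weights (\cite{Br}, see
also~\cite{Ca}).

\begin{prop}[Saito, Breuil]\label{breuil}
  Let $f$ be a newform of weight~$3$ whose level is exactly divisible
  by a prime $q>5$ and whose character is unramified at~$q$. Then the
  semisimplification of $\rhobar_{f,q}|_{I_q}$ is a sum of characters
  $\omega_2^{i+qj}$ with $0 \le i,j \le 2$.
\end{prop}

The second collects standard facts on modular forms modulo~$q$; see
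\cite{Ka}, \cite[\S4]{Gr} and \cite[\S\S3,~7]{Ed}. Let $\hodge$ be the
Hodge bundle on $X_1(M)$ over~$\Fbar_q$, let $C$ be the divisor of cusps
and $\Sigma$ the reduced supersingular divisor. Put
$S_k=H^0(X_1(M),\hodge^k(-C))$ and $SS_k=H^0(\Sigma,\hodge^k)$. We
identify forms with their expansions, so that $S_k \subseteq S_{k+q-1}$
by means of the Hasse invariant. The filtration $w(h)$ of $h \neq 0$ is
the least~$k$ with $h \in S_k$. The operators $\theta$, $U$ and $V$ send
$\sum a_nx^n$ to $\sum na_nx^n$, $\sum a_{qn}x^n$ and $\sum a_nx^{qn}$.

\begin{prop}[Igusa, Katz, Robert, Serre]\label{modq}
  Below, `equivariant' refers to the diamond operators and the $T_p$
  with $p \neq q$.
\begin{enumerate}[(a)]
\item If $q \nmid w(h)$, then $w(\theta h)=w(h)+q+1$. If $h \in S_q$
  and $\theta h=0$, then $h \in VS_1$.
\item The map $V: S_k \to S_{qk}$ is equivariant. It is the $q$-th
  power map composed with the inverse of Frobenius on the coefficients.
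\item There is an equivariant exact sequence
  $$0 \to S_{k-q+1} \to S_k \to SS_k \to H^1(X_1(M),\hodge^{k-q+1}(-C)).$$
\item There is a nowhere vanishing $B \in SS_{q+1}$, fixed by the
  diamond operators, such that $T_p(Bs)=pB\,T_p(s)$ for all
  $s \in SS_k$ and $p \neq q$.
\end{enumerate}
\end{prop}

Let $\epsilon$ be a character of order~$m$ modulo~$r$ and put
$\psi=\chi\epsilon$. As $(r-1)/m \equiv 2 \bmod 6$, the
character~$\epsilon$ is even and is non-trivial on the cube roots of
unity in~$\FF_r$. Hence exactly one of the two primes $\fr$ of
$K=\QQ(\zeta_3)$ above~$r$ satisfies
$\epsilon(\zeta_3 \bmod \fr)\,\zeta_3^2=1$. The field $K$ has class
number one, so $(\alpha) \mapsto \epsilon(\alpha \bmod \fr)\,\alpha^2$
is a Hecke character of conductor~$\fr$. Its theta series
\begin{equation}\label{cm}
  g = g_\epsilon = \sum_{(\alpha),\ \fr \nmid \alpha}
  \epsilon(\alpha \bmod \fr)\,\alpha^2\, x^{\alpha\overline{\alpha}}
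\end{equation}
is a newform in $S_3(M,\psi)$, and $a_q(g)=0$.

Let $\cN(\epsilon)$ be the set of newforms in $S_3(Mq,\psi)$. Every
$f \in \cN(\epsilon)$ is special at~$q$. So it has no CM and
\begin{equation}\label{aq}
  a_q(f)^2=\psi(q)q=-\epsilon(q)q.
\end{equation}
Its local Galois representations at $3$ and~$r$ are sums of an
unramified character, with value $a_3(f)$, respectively $a_r(f)$, at
Frobenius, and a character that is $\chi$, respectively~$\epsilon$, on
inertia. The same is true for~$g$. We let $\sqrt{\epsilon}$ be the
square root of~$\epsilon$ that has order~$m$, and we put
$\tilde{f}=f \otimes \sqrt{\epsilon}^{\,-1}$. This newform has
character~$\chi$.

\begin{lem}\label{twists}
\begin{enumerate}[(a)]
\item Twisting by~$\chi$ is an involution of $\cN(\epsilon)$ without
  fixed points. Twisting by $\epsilon^{-1}$ is a bijection
  $\cN(\epsilon) \to \cN(\epsilon^{-1})$.
\item If $f \in \cN(\epsilon)$ and $f' \in \cN(\epsilon')$ are twists
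  of each other, then $\epsilon'=\epsilon^{\pm 1}$, and $\tilde{f}'$ is
  $\tilde{f}$ or $\tilde{f} \otimes \chi$.
\item The set $\Omega(\epsilon)$ of pairs
  $\{f, f \otimes \chi\} \subseteq \cN(\epsilon)$ has odd cardinality,
  which is at most~$rq$.
\end{enumerate}
\end{lem}

\pf
(a) The local description shows that both twists preserve the
conductor. Twisting by~$\chi$ changes the sign of $a_q \neq 0$.

(b) We have $\tilde{f}'=\tilde{f} \otimes \nu$ with $\nu^2=1$ and $\nu$
unramified outside~$Mq$. For both forms inertia at~$q$ acts unipotently
and inertia at~$r$ acts through a group of odd order. So $\nu$ is
unramified at $q$ and~$r$, whence $\nu \in \{1,\chi\}$. Comparing the
characters of inertia at~$r$ gives $\epsilon'=\epsilon^{\pm1}$.

(c) For square-free~$N$ divisible by~$M$, the formula of Cohen and
Oesterl\'e~\cite{CO} reads
$$ \dim S_3(N,\psi)=\frac16\prod_{p \mid N}(p+1)-\frac12\prod_{p\mid N}2
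   +\frac13\sum_{u^2+u+1 \equiv 0 \bmod N}\psi(u). $$
The last sum is $-1$ for $N=M$ and is empty for $N=Mq$. As $\psi$ has
conductor~$M$, we get
$$ \#\Omega(\epsilon)=\tfrac12\dim S_3(Mq,\psi)-\dim S_3(M,\psi)
   =\frac{(r+1)(q+1)-(2r+1)}{3}, $$
which is odd and at most~$rq$.
\qed
\medskip

The group~$I_q$ fixes the values of~$\epsilon$. It therefore acts on
$\cN(\epsilon)$ and on $\Omega(\epsilon)$ by conjugating coefficients.
The rest of this section is devoted to the following result.

\begin{thm}\label{localthm}
  The group $I_q$ has exactly one odd orbit on $\Omega(\epsilon)$. If
  $q$ is regular, this orbit is a fixed point.
\end{thm}

We first locate the odd orbits.

\begin{lem}\label{dihedral}
  If $\{f,f\otimes\chi\}$ lies in an odd orbit of~$I_q$, then
  $\rhobar_{f,q} \cong \rhobar_{g,q}$. For any $f \in \cN(\epsilon)$,
  this isomorphism is equivalent to $a_n(f) \equiv a_n(g)$ for all~$n$.
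\end{lem}

\pf
By~\eqref{aq}, $I_q$ acts on $a_q(f)$ through a character of order~$2$.
The stabiliser of the pair has odd index, so it contains an
element~$\tau$ with $\tau a_q(f)=-a_q(f)$. Then $\tau f=f\otimes\chi$.
As inertia acts trivially on~$\Fbar_q$, we get
$\rhobar_{f,q} \cong \rhobar_{f,q}\otimes\chi$. Thus $\rhobar_{f,q}$,
irreducible or not, is induced from a character
$\xi: G_K \to \Fbar_q^\times$.

The local description shows that $\xi$ is unramified outside~$rq$. It
also shows that $\xi$ ramifies at exactly one prime~$\fr'$ above~$r$,
where it equals~$\epsilon$ on inertia. Since $q$ is inert in~$K$, we
have $\rhobar_{f,q}|_{I_q}=\xi\oplus\xi^q$. By Proposition~\ref{breuil},
$\xi|_{I_q}=\omega_2^{i+qj}$ with $0 \le i,j\le 2$, and the determinant
gives $i+j=2$. After possibly exchanging $i$ and~$j$, class field theory
yields
$$ \xi(\Frob_{(\alpha)}) \equiv
   \epsilon(\alpha \bmod \fr')\,\alpha^i\,\overline{\alpha}^j $$
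for all $\alpha \in \ZZ[\zeta_3]$ prime to~$rq$. The right hand side
must be~$1$ for $\alpha=\zeta_3$. This excludes $i=j=1$. Replacing $\xi$
by its conjugate if necessary, we may assume $(i,j)=(2,0)$, and then the
same condition forces $\fr'=\fr$. So $\rhobar_{f,q}\cong\rhobar_{g,q}$.

The residual representation determines $a_p$ modulo~$q$ for
$p \nmid Mq$. It does so for $p \mid M$, too, because $\chi$
and~$\epsilon$ remain non-trivial modulo~$q$. Finally,
$a_n(f) \equiv 0 \equiv a_n(g)$ if $q \mid n$. This proves the second
assertion.
\qed
\medskip

To see that the forms congruent to~$g$ make up a single orbit, we shall
prove that their Hecke algebra is a discrete valuation ring. Let $\cO$
be the ring of integers of the maximal unramified extension of~$\QQ_q$.
Let $\cL$ be the intersection of $\cO[[x]]$ with the $\Qbar_q$-span
of~$\cN(\epsilon)$. This span is stable under~$I_q$, so $\cL$ is free of
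rank $\#\cN(\epsilon)$ over~$\cO$. Let $\TT$ be the $\cO$-algebra
generated by all the~$T_n$ acting on~$\cL$, including $T_q=U$. The
pairing $(T,h) \mapsto a_1(Th)$ between $\TT$ and~$\cL$ is perfect. We
put $\Lbar=\cL/q\cL \subseteq \Fbar_q[[x]]$ and write $\gbar$ for the
reduction of~$g$.

\begin{lem}\label{weight}
  We have $\Lbar \subseteq S_{2q+1}(M,\psi;\Fbar_q)$. If $h \in \Lbar$
  and $Uh \in \Fbar_q\,\gbar$, then $h \in S_{q+2}$.
\end{lem}

\pf
We follow Serre's trace argument \cite[\S3]{Se}. Choose
$\gamma \in \SL_2(\ZZ)$ congruent to the identity modulo~$M$ and to
$\mat 0{-1}10$ modulo~$q$. For a form~$F$ on
$\Gamma_1(M)\cap\Gamma_0(q)$ put $F^\flat(z)=(F|\gamma)(qz)$. This
operation respects products. Using the coset representatives $1$ and
$\gamma\mat 1j01$ for $0 \le j<q$, we find that the trace of~$F$ to
$\Gamma_1(M)$ is $F+qU(F^\flat)$.

Up to a scalar, $\flat$ is the Atkin--Lehner operator at~$q$. As $\psi$
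is unramified at~$q$, every $f \in \cN(\epsilon)$ is an eigenvector for
it~\cite{AL}. The trace of~$f$ vanishes, so by~\eqref{aq}
$$ f^\flat=-\frac{1}{q\,a_q(f)}\,f=-\frac{1}{\psi(q)q^2}\,Uf. $$
By linearity, $h^\flat \in q^{-2}\cL$ for all $h \in \cL$.

Let $E_{q-1} \equiv 1 \bmod q$ be the Eisenstein series of level one,
and let $P(z)=E_{q-1}(z)-q^{q-1}E_{q-1}(qz)$. Then $P \equiv 1$ and
$P^\flat(z)=E_{q-1}(qz)-E_{q-1}(z)\equiv 0$ modulo~$q$. For $h \in \cL$
the trace of $hP^2$ is therefore
$$ hP^2+qU\big(h^\flat (P^\flat)^2\big) \in h + q\cO[[x]]. $$
It is a cusp form of level~$M$, weight $2q+1$ and character~$\psi$. This
proves the first claim.

Now let $h \in \Lbar$ with $Uh \in \Fbar_q\,\gbar$, and suppose that
$w(h)=2q+1$. Applying Proposition~\ref{modq}~(a) repeatedly gives
$w(\theta^jh)=2q+1+j(q+1)$ for $0 \le j \le q-1$. In particular,
$w(\theta^{q-1}h)=q^2+2q$. But $\theta^{q-1}h=h-VUh$ lies in~$S_{3q}$.
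This contradiction shows that $h \in S_{q+2}$.
\qed

\begin{lem}\label{transfer}
  Let $Z \subseteq S_{q+2}(M,\psi;\Fbar_q)$ be the generalised
  eigenspace on which $T_p$ has the eigenvalue $a_p(g)$ for all
  $p \neq q$.
\begin{enumerate}[(a)]
\item There is a linear map $\Phi: Z \to V_q(\epsilon)$ with kernel
  $\Fbar_q\,\gbar$ such that $\Phi\circ T_p=p\,T_p\circ\Phi$ for all
  $p \neq q$.
\item The simultaneous eigenvectors in $V_q(\epsilon)$ of the~$T_p$,
  $p \neq q$, span a space of dimension at most one.
\end{enumerate}
\end{lem}

\pf
Fix a prime $p_0 \equiv 1 \bmod 3$ different from~$r$, and put
$D=T_{p_0}-a_{p_0}(g)/p_0$. By~\eqref{cm}, $a_{p_0}(g)$ is prime
to~$p_0$, so $a_{p_0}(g)/p_0$ is not an algebraic integer. In
characteristic zero, the eigenvalues of $T_{p_0}$ on
$H^i(X_1(M),\hodge(-C))$ are algebraic integers for $i=0,1$. Indeed, by
Serre duality they are, up to roots of unity, eigenvalues of $T_{p_0}$
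on modular forms of weight one. The corresponding cohomology groups over
$\ZZ[1/Mp_0]$ are finitely generated and do not depend on~$q$. As $q$ is
large, $D$ is therefore invertible on both groups over~$\Fbar_q$. By
Proposition~\ref{modq}~(c), restriction to~$\Sigma$ now identifies the
generalised kernels of~$D$ on $S_q$ and on~$SS_q$.

(a) For $h \in S_{q+2}$ put
$$ \Phi(h)=B^{-q}\cdot(Vh)|_\Sigma. $$
This lies in~$SS_q$, because $q(q+2)-q(q+1)=q$. By
Proposition~\ref{modq} (b) and~(d), $\Phi$ commutes with the diamond
operators and satisfies $\Phi\circ T_p=p\,T_p\circ\Phi$. With the above
identification it thus maps $Z$ to $V_q(\epsilon)$. The form $Vh$
vanishes on~$\Sigma$ if and only if $h$ does, so the kernel is
$Z \cap S_3$. The space $S_3(M,\psi;\Fbar_q)$ is spanned by the
reductions of the newforms in $S_3(M,\psi)$. For large~$q$ these have
distinct systems of eigenvalues away from~$q$. Hence
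$Z\cap S_3=\Fbar_q\,\gbar$.

(b) Let $h$ lie in the simultaneous eigenspace, with $a_1(h)=0$. Then
$a_n(h)=0$ for $q \nmid n$, that is, $\theta h=0$. So $h=Vh_1$ with
$h_1 \in S_1$ and $Dh_1=0$. This forces $h=0$.
\qed
\medskip

{\bf Proof of Theorem~\ref{localthm}.}
By Lemma~\ref{twists}~(c) there is at least one odd orbit. By
Lemma~\ref{dihedral}, the set $\cN_g$ of those $f \in \cN(\epsilon)$
that are congruent to~$g$ is non-empty, is stable under twisting
by~$\chi$, and accounts for all odd orbits on $\Omega(\epsilon)$. Let
$\fm \subset \TT$ be the corresponding maximal ideal, so that
$\Lbar[\fm]=\Fbar_q\,\gbar$. We have $U \in \fm$ and $U^2=\psi(q)q$,
whence $q \in \fm^2$. Therefore $\TT/\fm^2$ is dual to $\Lbar[\fm^2]$.

Let $h \in \Lbar[\fm^2]$. Then $\fm h \subseteq \Fbar_q\,\gbar$. So
$h \in Z$ by Lemma~\ref{weight}, and $\Phi(h)$ lies in the simultaneous
eigenspace, because $\Phi(\gbar)=0$. Lemma~\ref{transfer} gives
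$\dim \Lbar[\fm^2] \le 2$, that is, $\dim \fm/\fm^2 \le 1$. The
one-dimensional local ring $\TT_\fm$ is thus a discrete valuation ring.
It is finite over the henselian ring~$\cO$, and $\cN_g$ is the set of
its $\cO$-embeddings into~$\Qbar_q$. Hence $I_q$ is transitive
on~$\cN_g$, and there is exactly one odd orbit on $\Omega(\epsilon)$.

Let $\mu$ be the length of this orbit. Then $\TT_\fm$ is totally
ramified of degree~$2\mu$ over~$\cO$, so $U$ has valuation~$\mu$ in it.
By duality, the kernel of~$U$ on $\Lbar_\fm$ has dimension~$\mu$. It is
contained in~$Z$ by Lemma~\ref{weight}. Lemma~\ref{transfer}~(a) now
gives $\mu-1 \le \dim V_q(\epsilon)$. If $q$ is regular, the odd
number~$\mu$ must be~$1$.
\qed

\section{On coefficient fields}\label{secfields}

Put $\Delta=\Gal(E/\QQ)=(\ZZ/m\ZZ)^\times/\{\pm1\}$. Consider the set of
twist classes of forms in $\bigcup_\epsilon \cN(\epsilon)$, with its
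action of~$G_\QQ$. The stabiliser of a class fixes precisely the twist
invariant coefficient field (see \cite[\S2]{DW}). By Lemma~\ref{twists},
sending a class to $\{\epsilon,\epsilon^{-1}\}$ is an equivariant map to
a torsor under~$\Delta$, with fibres $\Omega(\epsilon)$. We identify the
torsor with~$\Delta$.

The fibres have odd cardinality. So there is a $G_\QQ$-orbit~$\Omega_q$
whose fibres over~$\Delta$ have odd cardinality $d_q \le rq$. We let
$f_q$ be a newform whose class lies in~$\Omega_q$ and we let $F_q$ be
its twist invariant coefficient field. Then $\Omega_q$ is the set of
embeddings of~$F_q$ into~$\Qbar$, the field $F_q$ has degree~$d_q$
over~$E$, and $G_E$ is transitive on each fibre. Theorem~\ref{localthm}
gives:
\begin{equation}\label{star}
  \parbox{0.82\textwidth}{\em On each fibre of $\Omega_q \to \Delta$
  the group $I_q$ has exactly one odd orbit. It is a fixed point if $q$
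  is regular.}
\end{equation}

We next bound the ramification of~$F_q$ at larger primes. Let
$$ \delta(q,q')=\frac{1}{d_q}\,
   \#\{y \in \Omega_q \;|\; y \textrm{ is not fixed by } I_{q'}\}. $$

\begin{lem}\label{disc}
  For every~$q$ we have $\sum_{q'>q}\delta(q,q') \le 11\varphi(m)$.
\end{lem}

\pf
Put $N=Mq$. By the Sturm bound, the rational Hecke algebra of
$S_3(\Gamma_1(N))$ is spanned by the~$T_n$ with $n \le N^2$. So the full
coefficient field of~$f_q$ has degree $e \le N^2$ and has a $\QQ$-basis
consisting of coefficients $a_n(f_q)$ with $n \le N^2$. These are
algebraic integers whose conjugates have absolute value at most
$n^2 \le N^4$. By Hadamard's inequality the discriminant is at most
$(eN^8)^e$ in absolute value. Root discriminants do not increase on
passing to a subfield, so that of~$F_q$ is at most $N^{10} \le q^{11}$.

The exponent of~$q'$ in the discriminant of~$F_q$ is at least
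$\#\Omega_q$ minus the number of orbits of~$I_{q'}$, and hence at least
$d_q\,\delta(q,q')/2$. Since $[F_q:\QQ]=d_q\,\varphi(m)/2$, we obtain
$\sum_{q'>q} \delta(q,q')\log q' \le 11\varphi(m)\log q$.
\qed
\medskip

The following lemma converts a unique odd orbit into independence.

\begin{lem}\label{giant}
  Let a profinite group~$H$ act transitively on a finite set~$T$ of odd
  cardinality, and let $I \subseteq H$ be a subgroup having exactly one
  odd orbit on~$T$.
\begin{enumerate}[(a)]
\item If $I$ acts trivially on a quotient of the $H$-set~$T$, the
  quotient is a point. In particular, a normal subgroup of~$H$
  containing~$I$ is transitive on~$T$.
\item Let $S \subseteq H$ be an open subgroup and $\eta<1$. If the
  $h \in H$ with $hIh^{-1} \subseteq S$ have measure at least $1-\eta$,
  then $S$ has an orbit of length at least $(1-\eta)\,\#T$.
\end{enumerate}
\end{lem}

\pf
(a) The fibres of the quotient map have the same cardinality, which is
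odd. Each is stable under~$I$ and so contains an odd orbit. For the
second claim take the set of orbits of the normal subgroup as the
quotient.

(b) Choose an odd orbit~$\Gamma$ of~$S$ and a point~$y$ in the odd orbit
of~$I$. If $hIh^{-1} \subseteq S$, then $\Gamma$ contains an odd orbit
of $hIh^{-1}$, and hence it contains~$hy$. As $hy$ is uniformly
distributed on~$T$, the claim follows.
\qed
\medskip

We can now prove the central statement. Measures on profinite groups and
their cosets are Haar measures of total mass one.

\begin{prop}\label{borel}
  Let $s \in \Delta$ have order~$n$ and let $c \in \{\pm 1\}$. Let
  $\cQ$ be a set of primes~$q$ with $\sum_{q \in \cQ}1/q=\infty$. If
  $n>1$, assume that they are all regular. Then for almost every
  $\sigma \in G_\QQ$ mapping to~$s$ there are infinitely many
  $q \in \cQ$ such that $\sigma$ has a cycle of length exactly~$n$
  on~$\Omega_q$ and $\sigma\sqrt{q}=c\sqrt{q}$.
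\end{prop}

\pf
{\em Counting cycles.} For $j \in \ZZ/n\ZZ$ let $Y_j$ be the fibre
of~$\Omega_q$ over~$s^j$, and put $Y=\prod_j Y_j$. The preimage of
$\langle s \rangle$ in~$G_\QQ$ acts on~$Y$ by
$$ (\sigma * y)_j=\sigma y_{j-k}
   \qquad \textrm{if } \sigma \textrm{ maps to } s^k. $$
On the normal subgroup~$G_E$ this is the diagonal action.
By~\eqref{star}, $I_q$ has exactly one odd orbit on~$Y$. For $n=1$ this
is clear, and for $n>1$ every coordinate of a point in an odd orbit must
be the fixed point. This is the only place where regularity is used. As
$\#Y$ is odd, $G_E$ also has exactly one odd orbit~$T_q$ on~$Y$. By
uniqueness it is stable under the action~$*$.

For $\sigma$ mapping to~$s$, let $X_q(\sigma)$ be the number of
$y \in T_q$ with $\sigma * y=y$. Such a tuple is
$(y_0,\sigma y_0,\dots,\sigma^{n-1}y_0)$ with $\sigma^ny_0=y_0$. Its
entries lie in distinct fibres, so they form a cycle of length~$n$. It
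is determined by~$y_0$, so $X_q \le d_q$. Let $X_q^c(\sigma)$ be
$X_q(\sigma)$ if $\sigma\sqrt q=c\sqrt q$, and $0$ otherwise.

Fix an open normal subgroup $H$ of~$G_\QQ$ contained in~$G_E$, and a
coset~$A$ of~$H$ mapping to~$s$. Write $\EE$ for the mean over~$A$. We
discard the finitely many~$q$ with $I_q \not\subseteq H$. Then $H$ is
transitive on~$T_q$ by Lemma~\ref{giant}~(a).

{\em First moments.} For $y \in T_q$, the elements of~$A$ fixing~$y$
form a coset $\sigma_yS_y$ of the stabiliser $S_y \subseteq H$, whose
index is the odd number~$\#T_q$. Since $H$ moves~$\sqrt q$, so
does~$S_y$. Therefore
\begin{equation}\label{first}
  \EE(X_q)=1, \qquad \EE(X_q^c)=\tfrac12, \qquad \EE(X_q^2)\le d_q.
\end{equation}

{\em Mixed moments.} Let $q<q'$ and $\delta=\delta(q,q')$. We claim that
\begin{equation}\label{mixed}
  \EE(X_qX_{q'}) \le 1+2n\,\delta\, d_{q'}.
\end{equation}
It suffices to prove that, for each $y \in T_q$, the mean of $X_{q'}$
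over $\sigma_yS_y$ satisfies this bound. As $X_{q'} \le d_{q'}$, we may
assume $\delta \le 1/2$.

Each projection $T_q \to Y_j$ is surjective with fibres of equal size.
So the proportion of points of~$T_q$ that are not fixed by~$I_{q'}$ is
at most~$\delta$. Now $hI_{q'}h^{-1} \subseteq S_y$ if and only if
$I_{q'}$ fixes~$h^{-1}y$. By Lemma~\ref{giant}~(b), $S_y$ has an orbit
$\Gamma \subseteq T_{q'}$ with $\#\Gamma \ge (1-\delta)\,\#T_{q'}$.

For $0 \le k \le n$ let $T^{(k)}$ and $\Gamma^{(k)}$ be the projections
of $T_{q'}$ and~$\Gamma$ to the first $k$ coordinates; for $k=0$ both
are a point. The fibres of $T_{q'} \to T^{(k)}$ have equal size. Thus
$$ \#\Gamma^{(k)} \ge (1-\delta)\,\#T^{(k)}, \qquad \textrm{and also}
   \qquad \#T^{(k)} \le d_{q'}\,\#T^{(k-1)} \quad (k \ge 1). $$
Let $\sigma=\sigma_yu$ with $u$ uniformly distributed in~$S_y$. A given
point of~$\Gamma$ is fixed by~$\sigma$ with probability at most
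$1/\#\Gamma$. So $\Gamma$ contributes at most~$1$ to the mean
of~$X_{q'}$.

A fixed point outside~$\Gamma$ has a shortest initial segment
$v=(v_0,\dots,v_{k-1})$ that does not lie in~$\Gamma^{(k)}$. Here
$1 \le k \le n$, and for given~$\sigma$ the fixed point is determined
by~$v$. For each~$k$ there are at most $\delta\,\#T^{(k)}$ candidates
for~$v$. A candidate can occur only if $u$ maps
$(v_0,\dots,v_{k-2}) \in \Gamma^{(k-1)}$ to
$(\sigma_y^{-1}v_1,\dots,\sigma_y^{-1}v_{k-1})$. As $\Gamma^{(k-1)}$ is
an orbit of~$S_y$, this has probability at most $1/\#\Gamma^{(k-1)}$.
Hence each~$k$ contributes at most
$$ \frac{\delta\,\#T^{(k)}}{(1-\delta)\,\#T^{(k-1)}} \le 2\delta\, d_{q'}. $$
This proves~\eqref{mixed}.

{\em Conclusion.} Fix~$q_0$ and put $W=\sum X_q^c/q$ and
$\Lambda=\sum 1/q$, both sums running over the remaining $q \in \cQ$
with $q_0 \le q \le q_1$. By \eqref{first}, \eqref{mixed},
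Lemma~\ref{disc} and $d_q \le rq$,
$$ \EE(W)=\frac{\Lambda}{2}, \qquad
   \EE(W^2) \le \Lambda^2+r\Lambda+44\,nr\varphi(m)\,\Lambda. $$
By the Cauchy--Schwarz inequality, $W$ is positive on a subset of~$A$ of
measure at least $\EE(W)^2/\EE(W^2)$. As $q_1 \to \infty$, the resulting
lower bound tends to~$1/4$.

Let $R$ be the closed set of those~$\sigma$ mapping to~$s$ for which
$X_q^c(\sigma)=0$ for all $q \ge q_0$ in~$\cQ$. We have shown that $R$
fills at most three quarters of any coset of~$H$. So its measure is at
most $3/4$ times that of~$RH$. When $H$ shrinks, the measure of~$RH$
tends to that of~$R$. Hence $R$ is a null set. As $q_0$ is arbitrary,
the proposition follows.
\qed

\section{Proofs and remarks}

{\bf Proof of Theorem~\ref{fieldthm}.}
Part~(a) follows from \eqref{star} and Lemma~\ref{giant}~(a), applied
to~$G_E$ acting on each fibre of~$\Omega_q$.

For~(b), note that $I_{q'}$ fixes a proportion at least $1-\delta(q,q')$
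of the $E$-embeddings of~$F_q$. If $\delta(q,q') \le \eta$, then by
Lemma~\ref{giant}~(b) the group $G_{F_q}$ has an orbit of length at
least $(1-\eta)d_{q'}$ on the $E$-embeddings of~$F_{q'}$. This orbit
gives the required factor. By Lemma~\ref{disc}, at most
$11\varphi(m)/\eta$ primes $q'>q$ have $\delta(q,q')>\eta$.

For~(c), apply Proposition~\ref{borel} with $s=1$ to the set of all
large primes $q \equiv 2 \bmod 3$. The set of $\sigma \in G_E$ having a
fixed point on at least $t$ of the sets $\Omega_q$ with $q \le q_1$ is
open, closed and stable under conjugation in~$G_\QQ$. Its measure
in~$G_E$ tends to one as $q_1 \to \infty$. The claim follows from
Chebotarev's density theorem.
\qed
\medskip

It remains to pass from residue degrees to Galois groups.

\begin{lem}\label{image}
  For all but finitely many primes $\lambda \mid l$ of~$F_q$, the
  projective mod~$\lambda$ representation of~$f_q$ is ramified at~$q$
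  and has image $\PSL_2(\FF_\lambda)$ if $q$ is a square in the residue
  field~$\FF_\lambda$, and $\PGL_2(\FF_\lambda)$ otherwise.
\end{lem}

\pf
We exclude finitely many~$\lambda$ without further mention. By Ribet's
theorem (\cite[Theorem~3.1]{Ri}, see \cite[Corollary~3.2]{DW}), the
image is one of the two groups. An element of $\PGL_2(\FF_\lambda)$ with
non-zero trace lies in $\PSL_2(\FF_\lambda)$ if and only if
$\mathrm{tr}^2/\det$ is a square, and the non-trivial coset of
$\PSL_2(\FF_\lambda)$ contains elements with non-zero trace.

Put $b_p=a_p(\tilde{f}_q)$ for $p \nmid M$, so that $b_q^2=-q$
by~\eqref{aq}. By Lemma~\ref{twists}~(b), every element of $G_{F_q}$
either fixes all~$b_p$ or multiplies each~$b_p$ by~$\chi(p)$. Hence
$b_p \in F_q$ if $\chi(p)=1$, and $b_p/b_q \in F_q$ if $\chi(p)=-1$. For
$p \nmid Mql$, the value of $\mathrm{tr}^2/\det$ at $\Frob_p$ is
$(b_p/p)^2$ in the first case and $q\,(b_p/(p\,b_q))^2$ in the second.
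As $f_q$ has no CM, the second case occurs with some $b_p \neq 0$. This
determines the image.

Inertia at~$q$ acts unipotently. If the projective representation were
unramified at~$q$, the linear one would be, too. By level
lowering~\cite{Di}, $f_q$ would then be congruent, away from~$Mql$, to
one of the finitely many newforms of weight~$3$ and level dividing~$M$.
By strong multiplicity one this happens for only finitely many~$l$.
\qed
\medskip

{\bf Proof of Theorem~\ref{mainthm}.}
We first show that almost every $\sigma \in G_\QQ$ has order exactly~$n$
on $\QQ(\zeta_m+\zeta_m^{-1})$ for some odd multiple~$m$ of~$3$. For
$n=1$ take $m=3$. For $n>1$, let $a \in \widehat{\ZZ}^\times$ be the
value of the cyclotomic character at~$\sigma$, multiplied by the sign
that makes it $1$ modulo~$3$. For a prime $p>3$, the order of~$\sigma$
in $(\ZZ/3p\ZZ)^\times/\{\pm1\}$ is the order of~$a$ modulo~$p$. For the
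primes $p \equiv 1 \bmod n$, the events that this order equals~$n$ are
independent and have probabilities $\varphi(n)/(p-1)$. Their sum
diverges, so almost surely one of them occurs.

For each~$m$ choose an~$r$ and a set~$\cQ$ satisfying the assumptions of
Proposition~\ref{borel}. For $n=1$ we may take any~$r$ and all large
primes $q \equiv 2 \bmod 3$; for $n>1$ we use~(R). Fix $c=\pm 1$. By the
proposition, almost every $\sigma \in G_\QQ$ has the following property:
for some~$m$ there are $t$ distinct primes $q \in \cQ$ such that
$\sigma$ has a cycle of length~$n$ on~$\Omega_q$ and
$\sigma\sqrt q=c\sqrt q$.

Let $\eta>0$. Restricting to a sufficiently large finite set of pairs
$(m,q)$, we obtain a set of such~$\sigma$ that is open, closed, stable
under conjugation and of measure at least $1-\eta$. We apply
Chebotarev's density theorem. For a set of primes~$l$ of density at
least $1-\eta$ there are $t$ distinct primes~$q$, belonging to a common
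pair $(m,r)$, such that $\left(\frac ql\right)=c$ and $F_q$ has a prime
above~$l$ with residue field~$\FF_{l^n}$. Only finitely many newforms
are involved, so Lemma~\ref{image} applies for all but finitely many of
these~$l$.

For $c=1$ we get $t$ extensions with group $\PSL_2(\FF_{l^n})$. The one
attached to~$q$ is ramified at~$q$ and unramified outside
$\{\infty,3,r,q,l\}$, so they are distinct. As their groups are
non-abelian and simple, they are linearly disjoint. For $c=-1$ and $n$
odd, $q$ is not a square in~$\FF_{l^n}$ and we get $\PGL_2(\FF_{l^n})$.
Letting $\eta$ tend to zero completes the proof.
\qed

\begin{rem}
  For a given~$n$ the proof needs~(R) only for $m=3p$, where $p$ runs
  through any set of primes congruent to $1$ modulo~$n$ whose
  reciprocals have a divergent sum.
\end{rem}

\begin{rem}
  For $n>1$ the uniqueness of the odd orbit, which we proved without
  any hypothesis, does not suffice by itself. Let $e$ be an odd prime
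  and $u \in E^\times$. The fields $E(\sqrt[e]{qu})$ satisfy the first
  sentence of~\eqref{star} and have root discriminant $O(q)$. Suppose
  that $l \nmid e$ has residue degree~$n$ in~$E$, that $e$ divides
  $l^n-1$ but not $l-1$, and that $u$ is a unit but not an $e$-th power
  modulo each prime above~$l$. Then none of these fields with $q \neq l$
  has a prime of degree~$n$ above~$l$. The role of~(R) is to exclude
  behaviour of this kind for the fields~$F_q$.
\end{rem}

\end{document}
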